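\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\e}{\varepsilon}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Lemma}[Theorem]{Lemma}
\numberwithin{equation}{section}

\title{The recovery time of Gibbsianness for XY models in an arbitrary external field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the XY ferromagnet on $\Z^d$, with coupling $J$, field $h>0$ and inverse
temperature $\beta$, when its spins perform independent Brownian motions. We prove
that the Gibbs property is recovered for every field and every temperature, after an
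explicit time depending only on $\beta h$. For $d\ge2$ and $\beta J\ge K_0(d)$ it is
first lost, whatever the field. This settles a conjecture of van Enter and Ruszel.
At fixed $\beta h$ and $d\ge2$, the recovery time converges as $\beta J\to\infty$ to
the solution $t$ of $\sum_{n\ge1}(\cosh((2n-1)t)-1)^{-1}=\beta h$. Our bound on it,
uniform in $\beta J$, is asymptotically optimal for both weak and strong fields.
\end{abstract}

\section{Introduction}

A Gibbs measure which is subjected to a stochastic dynamics need not remain Gibbsian.
For Ising spins in a field, van Enter, Fern\'andez, den Hollander and Redig \cite{EFHR}
showed that the property can disappear at intermediate times and return later. For
unbounded spins, K\"ulske and Redig \cite{KR} found loss without recovery, even in a
field. Compact continuous spins stay Gibbsian for short times \cite{ER09,KO}, and
low-temperature planar rotors in zero field subsequently become non-Gibbsian \cite{ER09}.

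Rotors in a field were treated by van Enter and Ruszel \cite{ER08}. They obtained loss
for $d\ge3$ and weak fields, and recovery for fields which are strong compared with the
coupling. They conjectured that both statements hold for all fields, and expected
recovery at all temperatures. The review of van Enter, K\"ulske, Opoku and Ruszel
\cite{EKOR} extends the range of these results; in particular it gives an argument for
loss in $d=2$ with a general field. We know of no earlier proof of recovery covering
all fields and temperatures, and of no determination of the recovery time.

\medskip

Here we prove the conjecture, with a temperature threshold for loss which does not
depend on the field. We also identify a time $t_*(\beta h)$ which separates the two
regimes at low temperature. At any fixed $0<t<t_*$ the evolved measure is non-Gibbsian
for large $\beta J$, and at any fixed $t>t_*$ it is Gibbsian for large $\beta J$. After
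time $t_*(\beta h/3)$ it is Gibbsian for all $\beta J$.

The proof of loss follows the spin-flop mechanism and the use of reflection positivity
in \cite{ER08,ER09,EKOR}, with a larger family of conditionings. The obstacle to
recovery, noted in \cite{ER08}, is that conditioning produces single-site terms which
the Lee--Yang theorem \cite{Dun,LS} does not cover. We apply that theorem only to
linear fields, and extract from it a covariance inequality. We then show that the
inequality survives when the factors in Jacobi's product for the heat kernel are
inserted one by one, each at the price of a part of the field.

Several ingredients are borrowed. Covariance bounds are derived from zero-freeness by
the Schwarz--Pick lemma in \cite{AASV,CLV}, and exponential decay is derived from the
Lee--Yang theorem in \cite{PL,FR}. Compensating a first-order differential operator by
a shift of the variable is the pattern of the barrier argument in \cite{MSS}. Our
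estimate of the shift uses a maximum principle of Cheng--Yau type \cite{CY}.

\section{Framework and Results}

A spin is an angle $x_i$, or the unit vector $s_i=(s_i^1,s_i^2)=(\cos x_i,\sin x_i)$.
We write $e_1=(1,0)$, and $s^\perp$ for $s$ rotated by $\pi/2$. Angles are integrated
with respect to normalized Lebesgue measure. An interaction $\varphi$ is
\textbf{absolutely summable} if $\sum_{A\ni i}\|\varphi_A\|_\infty<\infty$ for all $i$.
A measure is \textbf{Gibbs} if, for some such interaction, its conditional density at
each site $i$ is proportional to $\exp(-\sum_{A\ni i}\varphi_A)$.

Put $K=\beta J\ge0$ and $b=\beta h$. On a cubic torus $\Lambda$ with $N$ sites let
\[
\nu_\Lambda(dx)\propto\exp\Big(K\sum_{i\sim j}s_i\cdot s_j+b\sum_i s_i^1\Big)dx .
\]
The initial measure $\nu$ is a weak limit of the $\nu_\Lambda$ along growing tori. For
$b>0$ it is the unique translation-invariant Gibbs measure \cite{MMP}. We denote by
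$\nu^t$ its image under the single-site kernels
$p_t(x_i,y_i)=1+2\sum_{n\ge1}e^{-n^2t}\cos(n(x_i-y_i))$. By Jacobi's triple product,
\begin{equation}\label{jacobi}
p_t(x_i,y_i)=\mathrm{const}\cdot\prod_{n\ge1}\big(1+c_n\cos(x_i-y_i)\big),
\qquad c_n=\frac1{\cosh((2n-1)t)} .
\end{equation}
Set
\[
r_n=\frac{c_n}{1-c_n},\qquad
B(t)=\sum_{n\ge1}r_n=\sum_{n\ge1}\frac1{\cosh((2n-1)t)-1}.
\]
The function $B$ decreases strictly, with $B(t)\sim\pi^2/(4t^2)$ as $t\to0$ and
$B(t)\sim2e^{-t}$ as $t\to\infty$. Let $t_*(b)$ be the solution of $B(t)=b$.

\begin{Theorem}[Loss]\label{loss}
Let $d\ge2$.
\begin{itemize}
\item[(a)] For each compact subset of $\{(b,t):t>0,\ 0\le b<B(t)\}$ there is $K_1$
such that $\nu^t$ is not Gibbs when $(b,t)$ lies in this subset and $K\ge K_1$.
\item[(b)] There is $K_0$, depending only on $d$, such that for all $K\ge K_0$ and all
$b>0$ the measure $\nu^t$ is not Gibbs for $t$ in a nonempty open interval.
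\end{itemize}
\end{Theorem}

\begin{Theorem}[Recovery]\label{rec}
Let $d\ge1$ and $b>0$. In each of the following cases $\nu^t$ is Gibbs, for a
translation-invariant interaction which decays exponentially in the diameter.
\begin{itemize}
\item[(a)] $K$ is arbitrary and $b>3B(t)$.
\item[(b)] $K$ is arbitrary, $b>\theta B(t)$ for some $\theta>1$, and
$t\notin[1/t_\theta,t_\theta]$, where $t_\theta<\infty$ depends only on $\theta$.
\item[(c)] $t\ge t_0>t_*(b)$ and $K\ge K_2$, where $K_2<\infty$ depends only on $d,b,t_0$.
\end{itemize}
\end{Theorem}

Let $t_{\rm rec}(K,b)$ be the supremum of the times at which $\nu^t$ is not Gibbs, or
$0$ if there are none. The two theorems and the asymptotics of $B$ give the following.

\begin{Corollary}
For $d\ge2$ and every $b>0$,
\[
\lim_{K\to\infty}t_{\rm rec}(K,b)=t_*(b),\qquad
t_*(b)\le\sup_Kt_{\rm rec}(K,b)\le t_*(b/3).
\]
The supremum is $\log(2/b)+o(1)$ as $b\to0$, and $(1+o(1))\,\pi/(2\sqrt b)$ as $b\to\infty$.
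\end{Corollary}

Both proofs concern the spins at time $0$, conditioned on the configuration $y$ at time
$t$. The function $P(\sigma)=\sum_n\log(1+c_n\sigma)$ is smooth on $[-1,1]$, with
$P'>0$, $P''<0$ and $P'(-1)=B(t)$. The conditioned measure on the torus is
\[
\mu^y_\Lambda(dx)=\frac{e^{K\sum_{i\sim j}s_i\cdot s_j+V(x)}}{Z_\Lambda(y)}\,dx,\qquad
V(x)=\sum_i\big[b\cos x_i+P(\cos(x_i-y_i))\big].
\]
The evolved torus measure has density proportional to $Z_\Lambda(y)$.

\bigskip\noindent
\textbf{Proof of Theorem \ref{loss}:}

\medskip\noindent
\textbf{1. A criterion.} Let $y\in\{0,\pi\}^{\Z^d}$ be periodic and let $a>0$. Suppose
that on arbitrarily large tori compatible with $y$, for all $i,j$,
\begin{equation}\label{lro}
\mu_\Lambda^y\big(\sin x_i,\sin x_j\ge a\ \text{ or }\ \sin x_i,\sin x_j\le-a\big)\ge3/4 .
\end{equation}
We show that $\nu^t$ is then not Gibbs.

Put $y_i^\alpha=y_i+\alpha\cos y_i$, and consider the pressure
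$\Pi(\alpha)=\lim N^{-1}\log Z_\Lambda(y^\alpha)$. Replacing $y$ by $y^\alpha$ adds
$\alpha\sum_ig_i+O(\alpha^2N)$ to $V$, where $g_i=P'(\cos(x_i-y_i))\sin x_i$. Given all
the cosines, the signs of the sines form a zero-field Ising ferromagnet, so their
correlations are nonnegative. Hence \eqref{lro} gives
$\mu^y_\Lambda(g_ig_j)\ge a^2P'(1)^2/2$. The variable $N^{-1}\sum_ig_i$ is bounded and
symmetric, so it exceeds some fixed $a_1>0$ with probability at least $a_1$. Thus
$\Pi(\alpha)\ge\Pi(0)+a_1|\alpha|-C\alpha^2$, and $\Pi$ is not differentiable at $0$.

Let $\rho_A>0$ be the density of the marginal of $\nu^t$ on a finite set $A$. Boundary
conditions contribute only surface terms, so $|A|^{-1}\log\rho_A(y^\alpha)$ tends to
$\Pi(\alpha)+\mathrm{const}$ along cubes. Suppose that $\nu^t$ is Gibbs. By absolute
summability, the continuous conditional densities $\rho_A/\rho_{A\setminus\{0\}}$
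converge uniformly as $A\uparrow\Z^d$. As functions of $y_0$ they are averages of
translates of $p_t$, so they are bounded below and have bounded second derivatives.
Therefore $\partial_{y_0}\log\rho_A$ is bounded and converges uniformly too. By
translation invariance of $\nu^t$ and periodicity of $y$, the $\alpha$-derivative of
$|A|^{-1}\log\rho_A(y^\alpha)$ converges uniformly. Then $\Pi$ is $C^1$, a contradiction.

\medskip\noindent
\textbf{2. Chessboard estimate.} Suppose that $y$ is invariant under reflection in
every hyperplane on which one coordinate is a fixed multiple of $\ell$. On a torus whose
side is a multiple of $2\ell$, the measure $\mu^y_\Lambda$ is reflection positive for
these planes of sites. Call a block $\ell m+\{0,\dots,\ell\}^d$ \emph{good} if
$\sin x_i\ge a$ throughout or $\sin x_i\le-a$ throughout, and \emph{bad} otherwise. Let
$\mathcal B$ be the event that all blocks are bad. By the chessboard estimate \cite{Bis},
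any $k$ given blocks are all bad with probability at most
$\mu^y_\Lambda(\mathcal B)^{k\ell^d/N}$. Adjacent good blocks share sites, and so have
the same sign. Since $d\ge2$, the usual Peierls count of separating sets of bad blocks
gives $\e_d>0$, depending only on $d$, such that \eqref{lro} follows from
\begin{equation}\label{peierls}
\mu^y_\Lambda(\mathcal B)\le\e_d^{\,N/\ell^d}.
\end{equation}
Below we write $\mathcal D=\sum_{i\sim j}|s_i-s_j|^2$.

\medskip\noindent
\textbf{3. Part (a).} Let $0\le b<B(t)$, and consider the strictly concave function
\[
U(\sigma)=b\sigma+\varrho P(-\sigma)+(1-\varrho)P(\sigma).
\]
The derivative $U'(1)$ is positive for $\varrho=0$ and equals $b-B(t)<0$ for
$\varrho=1$. Take $\varrho=(2k+1)/(2\ell_0)<1$ slightly above its zero. Then $U$ attains
its maximum $U^*$ at a point $\cos x^*$ with $0<x^*<\pi$. Put $a=\frac13\sin x^*$, and
choose $\eta>0$ such that $U(\cos x)\le U^*-\eta$ whenever $|\sin x|\le2a$.

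Let $y_i=\pi$ if the first coordinate of $i$ is within distance $k$ of $2\ell_0\Z$, and
$y_i=0$ otherwise. The value $\pi$ has density $\varrho$. Fix a multiple $\ell$ of
$\ell_0$ with $e^{-\eta\ell^d/5}\le\e_d$. Averaging over periods gives
$V=\sum_iU(\cos x_i)+O(\sqrt{N\mathcal D})$. A bad block containing a site with
$|\sin x_i|>2a$ also contains an edge with $|s_j-s_{j'}|\ge a/(d\ell)$. So on
$\mathcal B$ there are $O(\mathcal D)$ such sites. For a small fixed $\e>0$ it follows that
\[
V\le N(U^*-\eta/2)\quad\text{on }\mathcal B\cap\{\mathcal D\le\e N\}.
\]

Let $\E_0$ refer to the XY model in zero field. Confining all angles to an interval of
length $K^{-1/2}$ gives $\int e^{-K\mathcal D/2}dx\ge(CK)^{-N/2}$. Hence $\mathcal D>\e N$
has probability at most $(CKe^{-K\e})^{N/2}$ in this model.

Let $\E_1$ refer to the XY model in a field of strength $\eta/8$ and direction $x^*$.
Its density with respect to $\E_0$ is at most $e^{\eta N/8}$, so
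$\E_0e^V\ge\exp(\E_1V-\eta N/8)$. By Ginibre's inequality \cite{Gin},
$\E_1\cos(x_i-x^*)$ is at least its value on an isolated path of $m$ sites. The latter
tends to $1$ when $K\to\infty$ and then $m\to\infty$. Thus $\E_0e^V\ge e^{N(U^*-\eta/4)}$
for large $K$ and large tori.

Together these bounds give $\mu_\Lambda^y(\mathcal B)\le2e^{-\eta N/4}$ for large $K$,
and \eqref{peierls} follows. The same $y$ and the same estimates, with slightly smaller
$\eta$, work in a neighbourhood of $(b,t)$. Compactness gives (a).

\medskip\noindent
\textbf{4. Part (b).} For any fixed $b_1$, the fields $b\le b_1$ are covered by (a), on a
compact time interval where $B(t)>b_1$. So let $b$ be large. Take $y\equiv\pi$,
$\varrho=1$, $\ell=1$ and $a=1/2$. At the time where $\sum_nc_n=b$, the maximum of $U$ is
at $0$. On an interval around this time it is at some $\sigma^*$ with
$|\sigma^*|\le1/4$, and $\Gamma=\sum_nc_n^2$ is as large as we wish if $b_1$ is large.
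We have $U''\le-\Gamma/4$ everywhere, and $U''\ge-4\Gamma$ on $[-\frac12,\frac12]$.
Confining the angles to within $(K+\Gamma)^{-1/2}$ of $\arccos\sigma^*$ gives
\[
\int e^{-K\mathcal D/2+V-NU^*}dx\ge(C(K+\Gamma))^{-N/2}.
\]

On $\mathcal B$ there are at least $N/2^{d+1}$ sites with $|\sin x_i|<1/2$, or at least
$N/2^{d+1}$ edges with $|s_i-s_j|\ge1$. At each such site $U\le U^*-\Gamma/32$. In the
first case we use $\int e^{-K\mathcal D/2}dx\le(C/K)^{(N-1)/2}$, obtained by keeping only
a spanning tree. In the second we use $\int e^{V-NU^*}dx\le(C/\Gamma)^{N/2}$. With
$C,a_2>0$ depending only on $d$, we get
\[
\mu^y_\Lambda(\mathcal B)\le\sqrt K\big[C(1+\Gamma/K)e^{-a_2\Gamma}\big]^{N/2}
+\big[C(1+K/\Gamma)e^{-a_2K}\big]^{N/2}.
\]
This implies \eqref{peierls} on large tori once $K$ and $\Gamma$ exceed a constant
depending only on $d$. \qed

\bigskip\noindent
\textbf{Proof of Theorem \ref{rec}:}

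\medskip\noindent
In case (c), let $c_n$ and $r_n$ denote their values at time $t_0$; they are smaller at
later times. The main task is to find $C,\gamma>0$ such that, on all large tori and for
all vectors $p_{k,n}\in\R^2$ with $|p_{k,n}|\le c_n$,
\begin{equation}\label{goal}
\|\Cov(s_i,s_j)\|\le Ce^{-\gamma|i-j|}\quad\text{under the measure proportional to }
\prod_{k,n}(1+p_{k,n}\cdot s_k)\,\nu_\Lambda .
\end{equation}
Here $|i-j|$ is the graph distance, and $\|\cdot\|$ is the operator norm of a
$2\times2$ matrix.

\medskip\noindent
\textbf{1. Linear fields.} Consider the weight
$\exp(K\sum_{i\sim j}s_i\cdot s_j+\sum_ju_j\cdot s_j)$, and write $m_i=\E s_i$ and
$C_{ij}=\Cov(s_i,s_j)$.

\begin{Lemma}\label{LY}
If $u_j^1\ge\delta>0$ for all $j$, then
\begin{equation}\label{row}
\sum_ju_j^1\|C_{ij}\|\le m_i^1,\qquad
\Var\Big(\sum_i\xi_i\cdot s_i\Big)\le\sum_i\frac{m_i^1}{u_i^1}|\xi_i|^2
\quad(\xi_i\in\R^2).
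\end{equation}
Moreover $\|C_{ij}\|\le Ce^{-\gamma_0|i-j|}$, with $C,\gamma_0>0$ depending only on $d,K,\delta$.
\end{Lemma}

\noindent\emph{Proof.} Let $Z$ be the partition function with $u_j\cdot s_j$ replaced by
$a_je^{\mathrm ix_j}+a_j'e^{-\mathrm ix_j}$. Real fields correspond to
$a_j'=\bar a_j=(u_j^1+\mathrm iu_j^2)/2$. The two-component Lee--Yang theorem
\cite[Section 4]{LS} says that $Z\ne0$ when all $a_j,a'_j$ have positive real part. (At
$K=0$ we have $Z=\prod_jI_0(2(a_ja_j')^{1/2})$, with $I_0$ the modified Bessel function,
and this vanishes only if some $a_ja_j'$ is negative. The interaction acts by the
operators $\exp(\frac K2\partial_{a_i}\partial_{a_j'})$, which preserve the property by
\cite[Section 2]{LS}.)

Integrating over $x_i$ first shows that $Z$ is entire of order at most $1/2$ in $a_i$.
By Hadamard's theorem, $f_i=\partial_{a_i}\log Z$ is a sum of terms $1/(a_i-z)$ with
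$\re z\le0$. So $\re f_i\ge0$ on the product of half-planes, and the same holds for
$f_i'=\partial_{a_i'}\log Z$. Map the unit disc onto each half-plane by a M\"obius map
sending $0$ to the given point. The arguments of the derivatives at $0$ can be chosen
freely, so the Schwarz--Pick lemma yields
\begin{equation}\label{pick}
\sum_j\big(\re a_j\,|\partial_{a_j}f_i|+\re a_j'\,|\partial_{a'_j}f_i|\big)\le\re f_i .
\end{equation}
For real fields, $\re f_i=m_i^1$ and
$2\|C_{ij}\|\le|\partial_{a_j}f_i|+|\partial_{a'_j}f_i|$. This proves the first
inequality in \eqref{row}. The second follows by the Schur test.

Now add the same $\zeta$, with $\re\zeta>-\delta/2$, to all $a_j,a_j'$. Since
$\re f_i\ge0$, and $|f_i|\le1$ at $\zeta=0$, the function $f_i$ is locally bounded in
$\zeta$, uniformly in the torus and the fields. By \eqref{pick} so are
$\partial_{a_j}f_i$ and $\partial_{a_j'}f_i$. For large real $\zeta$, each single-site
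conditional law has covariance $O(1/\zeta)$, by \eqref{row} for one site. Changing a
neighbour therefore changes this law by $O(\zeta^{-1/2})$ in total variation.
Dobrushin's covariance estimate \cite[Chapter 8]{Geo} then bounds the two derivatives by
$Ce^{-|i-j|}$ on a real segment $[\zeta_0,\zeta_0+1]$. The two-constants theorem carries
the decay to $\zeta=0$, with a smaller rate. \qed

For case (c) we also need to know that single spins fluctuate little.

\begin{Lemma}\label{align}
Fix $\delta,M_0,\e>0$. Consider a weight $\exp(K\sum_{i\sim j}s_i\cdot s_j+\sum_iV_i(s_i))$,
where $|\nabla V_i|\le M_0$ and $\partial_1V_i\ge\delta$ on the closed unit disc. Assume
that $\Var(\sum_i\xi_i\cdot s_i)\le\sum_i|\xi_i|^2/\delta$ for all $\xi$. Then
$|\E s_i|^2\ge1-\e$ for all $i$, provided $K$ and $N$ exceed a constant depending only on
$d,\delta,M_0,\e$.
\end{Lemma}

\noindent\emph{Proof.} The average of $k$ consecutive spins has total variance at most
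$2/(\delta k)$. So it suffices to show that $\E|s_i-s_j|^2\to0$ uniformly on edges as
$K\to\infty$. Take any sequence of such measures with $K\to\infty$, centred at the edge
in question and extended periodically, and pass to a weak limit on $\Z^d$. The
conditional law of $s_i$ forces $s_i\cdot\sum_{j\sim i}s_j=|\sum_{j\sim i}s_j|$ in the
limit. Hence, almost surely,
\begin{equation}\label{harm}
\sum_{j\sim i}\sin(x_i-x_j)=0\quad\text{for all }i.
\end{equation}

Let $\omega$ be a unit vector with $|\omega-e_1|\le\delta/M_0$, so that
$\omega\cdot\nabla V_i\ge0$. Given all $s_k\cdot\omega^\perp$, the signs of the
$s_k\cdot\omega$ form an Ising ferromagnet with nonnegative fields and couplings
$J_{ij}=K|s_i\cdot\omega||s_j\cdot\omega|$. By Griffiths' inequality, neighbouring signs
differ with probability at most $e^{-2J_{ij}}$. In the limit, therefore,
$(s_i\cdot\omega)(s_j\cdot\omega)\ge0$ on every edge.

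For all but countably many $\omega$, almost surely no spin is orthogonal to $\omega$.
Using two such directions, we find that all spins lie in one arc of length less than
$\pi$. By \eqref{harm}, $x$ is then a bounded harmonic function for the conductances
$\sin(x_i-x_j)/(x_i-x_j)$, which are bounded above and away from zero. Such functions on
$\Z^d$ are constant, by the Harnack inequality \cite{Del}. \qed

\noindent
\textbf{2. Inserting one factor.} On some probability space let $s$ be a nonconstant
random unit vector, and let $F,Q$ be bounded random variables. Write $\E_u,\Var_u$ for
the measure tilted by $e^{u\cdot s}$, and $D_R=\{u\in\R^2:|u-Re_1|<R\}$. For a quadratic
form $q$, which may depend on $s$, consider the hypothesis
\begin{equation}\label{H}
\Var_u(F+\xi\cdot s)\le\E_u\big[Q+q(\xi)/u^1\big]\qquad\text{for all }u\in D_R,\ \xi\in\R^2.
\end{equation}
Given $0<c<1$ and $\lambda>0$, the conclusion we want is
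\begin{equation}\label{C}
\Var F\le\E Q\quad\text{under the tilt by }(1+p\cdot s)e^{\lambda s^1},
\text{ for all }|p|\le c .
\end{equation}
The following lemma is proved in the Appendix.

\begin{Lemma}\label{key}
Put $r=c/(1-c)$. Then \eqref{H} implies \eqref{C} in each of the following situations.
The constants do not depend on the probability space or on $s,F,Q$.
\begin{itemize}
\item[(i)] $q(\xi)=|\xi|^2$ and $\lambda=R=6r$.
\item[(ii)] $q(\xi)=s^1|\xi|^2$, the radius $R$ is large enough, and either $\lambda>3r$,
or $c<1/5$ and $\lambda>c/(1-5c)$, or $\lambda>\theta r+v_\theta$ for some $\theta>1$.
Here $0<v_\theta<\infty$ depends only on $\theta$.
\item[(iii)] $\lambda>r$, $q(\xi)=s^1(\xi\cdot s^\perp)^2+\e|\xi|^2$, and
$|\E_us|^2\ge1-\e$ on $D_R$, where $R$ is large enough and $\e>0$ is small enough,
depending on $c,\lambda$.
\end{itemize}
\end{Lemma}

We choose parameters $\lambda_n\ge r_n$, $R_n$, $q_n$ for each $c=c_n$, in such a way that
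\[
2\delta:=b-\sum_{n\ge1}\lambda_n>0,\qquad\sum_{n\ge1}R_n<\infty .
\]
For $n$ beyond a large $n_0$ we use (i). These $n$ contribute arbitrarily little to both
sums. For $n\le n_0$ we use (ii) in cases (a) and (b), and (iii), with a common $\e$, in
case (c). The choice is clearly possible in cases (a) and (c). In case (b) it is possible
for large $t$ because $\sum_nc_n/(1-5c_n)\sim B(t)$. For small $t$, take
$1<\theta'<\theta$. Since $r_n\le2/((2n-1)t)^2$,
\[
\sum_n\min\{3r_n,\theta'r_n+v_{\theta'}\}\le\theta'B(t)+O(1/t)<\theta B(t).
\]

\medskip\noindent
\textbf{3. The induction and its start.} Fix $M\ge n_0$; no constant will depend on it.
Consider indices $\alpha=(i,n)$ with $i\in\Lambda$ and $0\le n\le M$. Put $s_\alpha=s_i$,
and let $q_\alpha$ be the form $q_n$ evaluated with the spin $s_i$, where
$q_0(\xi)=|\xi|^2$. For a set $\mathcal T$ of indices with $n\ge1$, consider the weight
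\[
e^{K\sum_{i\sim j}s_i\cdot s_j+\delta\sum_is_i^1}
\prod_{\alpha\notin\mathcal T}e^{u_\alpha\cdot s_\alpha}
\prod_{(i,n)\in\mathcal T}(1+p_{i,n}\cdot s_i)e^{\lambda_ns_i^1},
\]
where $u_{i,0}=\delta e_1$, and $u_{i,n}\in D_{R_n}$ is arbitrary for $n\ge1$. We claim
that there is $\gamma>0$ such that
\begin{equation}\label{ind}
\Cov\Big(\sum_{\alpha\notin\mathcal T}w_\alpha\xi_\alpha\cdot s_\alpha,
\sum_{\alpha\notin\mathcal T}w_\alpha^{-1}\xi'_\alpha\cdot s_\alpha\Big)
\le\sum_{\alpha\notin\mathcal T}
\frac{\E[q_\alpha(\xi_\alpha)+q_\alpha(\xi_\alpha')]}{2u_\alpha^1}
\end{equation}
for all these measures, all $\xi_\alpha,\xi'_\alpha\in\R^2$, and all positive numbers
$w_{i,n}=w_i$ with $w_i/w_j\le e^{\gamma|i-j|}$.

Let $\mathcal T=\emptyset$, and put $\bar u_i=\sum_nu^1_{i,n}$. The total field at $i$ is
uniformly bounded, and its first component is $\bar u_i+\delta\ge2\delta$. We first find
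nonnegative quadratic forms $\bar q_i$, with $\bar q_i\le\E q_{i,n}$ for all $n$, and a
uniform $\eta>0$, such that
\begin{equation}\label{base}
\Var\Big(\sum_i\xi_i\cdot s_i\Big)\le
\sum_i\Big[\frac{\bar q_i(\xi_i)}{\bar u_i}-\eta|\xi_i|^2\Big].
\end{equation}
In cases (a) and (b), take $\bar q_i(\xi)=m_i^1|\xi|^2$ and use \eqref{row}. Here
$m_i^1\ge\delta\|C_{ii}\|$ is bounded below, because the conditional density of $x_i$ is
bounded.

In case (c), Lemmas \ref{LY} and \ref{align} give $|m_i|=1-o(1)$, uniformly as
$K,N\to\infty$. This remains true after adding $\zeta\omega_j$ to the field at each $j$,
for any unit vectors $\omega_j$ and real $|\zeta|\le\delta$. The function
$|m_i|^2=f_if_i'$ extends holomorphically to $|\zeta|<2\delta$. Both factors have
nonnegative real part, so it is bounded by $9$ on $|\zeta|\le\delta$. Its derivative at
$0$, which equals $2\sum_jm_i\cdot C_{ij}\omega_j$, is therefore $o(1)$. With
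$\hat m_i=m_i/|m_i|$, the symmetric matrix $(\hat m_i\cdot C_{ij}\hat m_j)_{i,j}$ thus has
absolute row sums $o(1)$. Split $\xi_i$ along $\hat m_i$ and $\hat m_i^\perp$. The
triangle inequality for standard deviations and \eqref{row} give
\[
\Var\Big(\sum_i\xi_i\cdot s_i\Big)\le\sum_i\Big[
\frac{m_i^1(\xi_i\cdot\hat m_i^\perp)^2}{\bar u_i+\delta}+o(1)|\xi_i|^2\Big].
\]
So for a small fixed $\eta$ and large $K,N$ we may take
\[
\bar q_i(\xi)=\frac{\bar u_i}{\bar u_i+\delta}\,m_i^1(\xi\cdot\hat m_i^\perp)^2
+2\eta\bar u_i|\xi|^2 .
\]
Indeed, this is at most $|\xi|^2$. It is also at most the expectation of the form in
(iii), since $\E|s_i-\hat m_i|^2=o(1)$. This proves \eqref{base}.

By the decay in Lemma \ref{LY}, the block matrix $((w_i/w_j-1)C_{ij})_{i,j}$ has norm at
most $\eta$ when $\gamma$ is small. Put $\xi_i=\sum_n\xi_{i,n}$ and
$\xi_i'=\sum_n\xi'_{i,n}$. Then \eqref{base} bounds the left side of \eqref{ind} by
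$\sum_i[\bar q_i(\xi_i)+\bar q_i(\xi_i')]/(2\bar u_i)$. By Cauchy--Schwarz,
$\bar q_i(\xi_i)/\bar u_i\le\sum_n\bar q_i(\xi_{i,n})/u_{i,n}^1$. Hence \eqref{ind} holds
for $\mathcal T=\emptyset$.

\medskip\noindent
\textbf{4. The induction step.} Assume \eqref{ind} for $\mathcal T$, and let
$\alpha=(k,n)\notin\mathcal T$ with $n\ge1$. Fix all parameters belonging to other
indices. With the terms of index $\alpha$ omitted, write \eqref{ind} as
$\Cov(G,G')\le\E Q_0$. Put $F_\pm=\frac12(G/w_k\pm w_kG')$. Choosing
$\xi_\alpha=\xi'_\alpha=\xi$ and $u_\alpha=u$ in \eqref{ind} gives
\[
\Var_u(F_++\xi\cdot s_k)\le\E_u\big[Q_0+q_\alpha(\xi)/u^1\big]+\Var_uF_- .
\]
So \eqref{H} holds with $F=F_+$ and $Q=Q_0+(F_--a)^2$, for any constant $a$.

In case (c), the extra assumption of Lemma \ref{key}(iii) follows from Lemma \ref{align}.
The bound on $\partial_1V_i$ required there holds because $\lambda_n\ge r_n$, and
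$|\nabla V_i|\le2\delta+2\sum_n(R_n+\lambda_n)$. The variance bound is \eqref{ind} with
$w\equiv1$ and only the indices $(i,0)$.

Apply Lemma \ref{key}, taking for $a$ the mean of $F_-$ in the new measure. In that
measure $\Cov(G,G')=\Var F_+-\Var F_-\le\E Q_0$. This is \eqref{ind} for
$\mathcal T\cup\{\alpha\}$.

At the end only the indices $(i,0)$ remain. With $w_k=e^{-\gamma|k-i|}$, the inequality
\eqref{ind} gives $\|\Cov(s_i,s_j)\|\le\delta^{-1}e^{-\gamma|i-j|}$. Letting $M\to\infty$
on the fixed torus proves \eqref{goal}.

\medskip\noindent
\textbf{5. The interaction.} Let $i\ne j$. As a function of $p=p_{i,n}$ and
$p'=p_{j,n'}$, the partition function of the measure in \eqref{goal} is proportional to
\[
(1+p\cdot m_i)(1+p'\cdot m_j)+p\cdot C_{ij}p'\ \ge\ (1-c_1)^2,
\]
where $m_i,m_j,C_{ij}$ are computed at $p=p'=0$. The mixed derivatives of its logarithm
in $p$ and $p'$ are therefore $O(\|C_{ij}\|)$. Take $p_{i,n}=c_n(t)(\cos y_i,\sin y_i)$,
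as in \eqref{jacobi}, and sum over $n,n'$. We obtain
\begin{equation}\label{mixed}
|\partial_{y_i}\partial_{y_j}\log Z_\Lambda(y)|\le Ce^{-\gamma|i-j|}.
\end{equation}

Identify $\Lambda$ with a cube centred at the origin. Write $y_A$ for the configuration
equal to $y$ on $A$ and to $0$ elsewhere. By \eqref{mixed} and the Arzel\`a--Ascoli
theorem, $\log Z_\Lambda(y)-\log Z_\Lambda(y_{\{0\}^c})$ converges uniformly to a function
$\Psi_0$, along a subsequence of the tori defining $\nu$. The oscillation of $\Psi_0$ in
$y_j$ is at most $Ce^{-\gamma|j|}$. Let $\Psi_i$ be its translates. With $\succeq$ the
lexicographic order, put $A_{i,k}=\{j\succeq i:\|j-i\|_\infty\le k\}$ and
$A_{i,-1}=\emptyset$, and define
\[
\varphi_{A_{i,k}}(y)=\Psi_i(y_{A_{i,k-1}})-\Psi_i(y_{A_{i,k}}),\qquad k\ge0 .
\]
This interaction is translation invariant, and
$\|\varphi_{A_{i,k}}\|_\infty\le C(k+1)^{d-1}e^{-\gamma k}$. For finitely supported $y$,
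telescoping gives $-\sum_A\varphi_A(y)=\lim\log(Z_\Lambda(y)/Z_\Lambda(0))$. Hence
\[
\Psi_0(y)=-\sum_{A\ni0}\big[\varphi_A(y)-\varphi_A(y_{\{0\}^c})\big]
\]
for such $y$, and for all $y$ by continuity. The single-site conditional densities of the
evolved torus measures thus converge uniformly to those prescribed by $\varphi$. These
measures converge weakly to $\nu^t$, which is therefore Gibbs for $\varphi$. \qed

\section{Conclusion}

For the translation-invariant XY ferromagnet, any nonzero field restores the Gibbs
property, at every temperature, after a time bounded in terms of $\beta h$ alone. In
$d\ge2$, below a temperature which does not depend on the field, this recovery is
preceded by loss. The low-temperature limit of the recovery time at fixed $\beta h$ is
exactly $t_*(\beta h)$.

We expect that $\nu^t$ is Gibbs for all $t>t_*(b)$ at \emph{every} coupling $K$, but we
have not proved this. Outside cases (b) and (c) of Theorem \ref{rec}, the times between
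$t_*(b)$ and $t_*(b/3)$ remain open.

\section{Appendix}

We prove Lemma \ref{key}. By adding a positive constant to $Q$, which is sent to $0$ at
the end, we may assume that \eqref{H} holds with a fixed positive margin. Put
\[
L(u)=\E e^{u\cdot s},\quad m=\E_us,\quad\phi=\E_uF,\quad
S=\E_uQ-\Var_uF,\quad W=LS>0 .
\]
Unless indicated otherwise, derivatives are taken in $u$. Thus $\nabla\phi=\Cov_u(F,s)$.
Since $|s|=1$, every function $\E[Ge^{u\cdot s}]$ with $G$ bounded is annihilated by
$\Delta-1$. Also $W=\E[(Q-F^2)e^{u\cdot s}]+(L\phi)^2/L$. It follows that
\begin{equation}\label{pde}
\Delta W=(1+\vartheta)W,\qquad\vartheta=2|\nabla\phi|^2/S .
\end{equation}
Moreover $W(u)=\max_a\E[(Q-(F-a)^2)e^{u\cdot s}]$, so
\[
W+p\cdot\nabla W=\E\big[(Q-(F-\phi(u))^2)(1+p\cdot s)e^{u\cdot s}\big].
\]
Therefore \eqref{C} follows once we show
\begin{equation}\label{grad}
|\nabla\log W|\le1/c=1+1/r\quad\text{at }u=\lambda e_1 .
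\end{equation}

\medskip\noindent
\textbf{1. A touching inequality.} Let $W>0$ be any smooth solution of
$\Delta W=(1+\vartheta)W$, and put $X=\nabla\log W$. Suppose that $|X|\le H$ near a
point, with equality there, for a smooth $H>0$. Let $\omega=X/H$ at that point. The
matrix $\nabla X$ is symmetric, and its trace is $1+\vartheta-|X|^2$. At the touching
point $(\nabla X)\omega=\nabla H$, and
\[
\Delta H\ge\Delta|X|=\omega\cdot\nabla\vartheta-2H\omega\cdot\nabla H
+|(\nabla X)\omega^\perp|^2/H .
\]
Here $|(\nabla X)\omega^\perp|^2=(\omega^\perp\cdot\nabla H)^2
+(H^2-1-\vartheta+\omega\cdot\nabla H)^2$. Rearranging,
\begin{equation}\label{touch}
(H^2-1-\vartheta)^2\le H\Delta H-|\nabla H|^2
+2(1+\vartheta)\,\omega\cdot\nabla H-H\omega\cdot\nabla\vartheta .
\end{equation}

\medskip\noindent
\textbf{2. Control of the last term.} Let $q(\xi)=\psi|\xi|^2$, where $\psi=1$ or
$\psi=s^1$. Letting $\xi\to\infty$ in \eqref{H} shows that
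\begin{equation}\label{cov}
0<\|\Cov_u(s,s)\|\le\E_u\psi/u^1 .
\end{equation}
For $\tau>0$ and $(\xi_0,\xi)\in\R^3\setminus\{0\}$, replace $F,Q$ by
\[
\tilde F=\xi_0F+\xi\cdot s,\qquad\tilde Q=\xi_0^2Q+\psi|\xi|^2/\tau ,
\]
and let $\phi,S,W,\vartheta,X$ refer to this pair. For $u\in D_R$ with $u^1>\tau$, the
margin in \eqref{H} and \eqref{cov} give $W>0$. Since
$|\xi+\zeta|^2/u^1\le|\xi|^2/\tau+|\zeta|^2/(u^1-\tau)$, we also have
\begin{equation}\label{shift}
\Var_u(\tilde F+\zeta\cdot s)\le\E_u\tilde Q+|\zeta|^2/(u^1-\tau)\qquad(\zeta\in\R^2).
\end{equation}
Optimizing over $\zeta$ gives $\vartheta\le2/(u^1-\tau)$. Note that $X$ is unchanged when
$(\xi_0,\xi)$ is rescaled, so suprema may be taken over the unit sphere.

Suppose that $|X|\le H(u,\tau)$, where $H>1$. Suppose that equality holds at a point where
$u,\xi$ can vary freely and $\tau\ge\tau_0$ can increase. Freeze $\omega$ and put
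$T=H-\omega\cdot\nabla$. Then $TW\ge0$, with equality at that point. With
$L^\psi=\E[\psi e^{u\cdot s}]$ we have
\[
\nabla_\xi W=2L^\psi\xi/\tau-2L\nabla\phi,\qquad\partial_\tau W=-L^\psi|\xi|^2/\tau^2 .
\]
At the touching point define
\[
\kappa=\frac{TL}L=H-\omega\cdot m>0,\qquad\bar\psi=\frac{TL^\psi}{TL},\qquad
g=\frac{\nabla\phi}{\sqrt S},\qquad z=\frac{\bar\psi\,\xi}{\tau\sqrt S},
\]
and assume that $\bar\psi>0$. The conditions $\nabla_\xi(TW)=0$ and
$\partial_\tau(TW)\ge0$ become
\begin{equation}\label{first}
T(L\nabla\phi)=\kappa L\sqrt S\,z,\qquad\kappa|z|^2\le\bar\psi\,\partial_\tau H .
\end{equation}
Since $TW=0$ and $\vartheta W=2|L\nabla\phi|^2/L$, we obtain
\[
-\omega\cdot\nabla\vartheta=\frac{T(\vartheta W)}W
=\frac{4\nabla\phi\cdot T(L\nabla\phi)-2|\nabla\phi|^2\,TL}W
=2\kappa\big(|z|^2-|g-z|^2\big).
\]
Thus \eqref{touch} gives, with $\vartheta=2|g|^2$,
\begin{equation}\label{main}
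(H^2-1-\vartheta)^2+2H\kappa|g-z|^2\le H\Delta H-|\nabla H|^2
+2(1+\vartheta)\,\omega\cdot\nabla H+2H\bar\psi\,\partial_\tau H .
\end{equation}

\medskip\noindent
\textbf{3. Part (i) and the first two cases of (ii).} As $s^1\le1$, we may take $\psi=1$,
so that $\bar\psi=1$. The function $\chi=u^1-|u|^2/(2R)$ is positive exactly on $D_R$, and
satisfies $|\nabla\chi|^2=1-2\chi/R$ and $\Delta\chi=-2/R$. For $v=\chi-\tau>0$ and
$H=k+\ell/v$ with $k,\ell>0$, these identities and $\chi\ge v$ give
\begin{equation}\label{barrier}
|\nabla H|\le\partial_\tau H=\frac\ell{v^2},\qquad
H\Delta H-|\nabla H|^2\le\frac{\ell^2}{v^4}+\frac{2k\ell}{v^3}.
\end{equation}

Take $(k,\ell)=(1,3)$ or $(5,1)$, and fix $\tau_0>0$. On the compact set
$\{\tau\ge\tau_0,\ v\ge0\}$ we have $u\in D_R$ and $u^1>\tau$. So $X$ is bounded there,
while $H\to\infty$ as $v\to0$. If $|X|>H$ somewhere, we increase $k$ until $H$ touches
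$|X|$ from above. Then \eqref{main}, \eqref{barrier} and $\vartheta\le2/v$ imply
\[
\Big(\frac{\ell^2}{v^2}+\frac{2(k\ell-1)}v\Big)^2\le
\frac{\ell^2}{v^4}+\frac{2\ell(k+\ell+2)}{v^3}+\frac{2\ell(k+1)}{v^2}.
\]
Comparing coefficients shows that this is false for $\ell=3$, $k\ge1$, and for $\ell=1$,
$k\ge5$. Hence $|X|\le H$. Taking $\xi=0$ and $\tau=\tau_0\to0$, we get for the original $W$
\begin{equation}\label{crude}
|\nabla\log W|\le\min\{1+3/\chi,\ 5+1/\chi\}\quad\text{on }D_R .
\end{equation}
At $\lambda e_1$ we have $\chi=\lambda/2$ if $R=\lambda$, and $\chi\to\lambda$ as
$R\to\infty$. This proves \eqref{grad} in the three cases.

\medskip\noindent
\textbf{4. The last case of (ii).} Take $\psi=s^1$. Let $v_\theta\ge4$, $0<\e<1$ and
$R\ge\e^{-2}$. We work on the set
\[
\tau\ge\tau_0,\qquad v:=u^1-\tau-v_\theta>0,\qquad|u|<1/\e .
\]
By \eqref{shift}, the bound \eqref{crude} applies to $\tilde F,\tilde Q$ on the translated
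disc $\tau e_1+D_{R/2}\subset D_R$. It gives $|X|\le1+4/(u^1-\tau)\le1+4/v_\theta$ on the
closure of our set. We claim that if $v_\theta$ is large, depending only on $\theta$, then
\[
|X|\le H:=k+\theta/v+\e^2|u|^2\quad\text{with }k=1+\e^{1/4}.
\]
For $\lambda>\theta r+v_\theta$ and small $\e$, this implies \eqref{grad}.

Suppose that the claim fails along a sequence of examples with $v_\theta\to\infty$. In
each, increase $k$ to obtain a touching point. It has $|u|<1/\e$, since $H>2$ on
$|u|=1/\e$. At this point $\sigma=H-1$ satisfies
$\theta/v+\e^{1/4}\le\sigma\le4/v_\theta\to0$. Consequently
\[
\nabla H=-\frac{\theta}{v^2}e_1+O(\sigma^4),\quad\Delta H=O(\sigma^3),\quad
\partial_\tau H=\frac\theta{v^2}\le\frac{\sigma^2}\theta,\quad|g|^2\le\frac\sigma\theta .
\]
The number $\bar\psi$ is the mean of $s^1$ under $\E_u$ tilted by $H-\omega\cdot s>0$, so
$\bar\psi\le1$. Also $\bar\psi=m^1-\Cov_u(s^1,\omega\cdot s)/\kappa>0$, by \eqref{cov} and
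$\kappa\ge\sigma>1/u^1$. Now \eqref{first} and \eqref{main} give $\kappa|z|^2\le\sigma^2$ and
\begin{equation}\label{asym}
4(\sigma-|g|^2)^2+2\kappa|g-z|^2\le\frac{2\sigma^2}\theta|\bar\psi-\omega^1|+O(\sigma^3).
\end{equation}

If $\kappa/\sigma\to\infty$ along a subsequence, then $|z|^2$ and $|g-z|^2$ are
$o(\sigma)$. So $|g|^2=o(\sigma)$, and \eqref{asym} yields $4\le4/\theta$, which is false.

Otherwise $\kappa=\sigma+\frac12\E_u|s-\omega|^2=O(\sigma)$. The disc of radius $u^1/2$
around $u$ lies in $D_R$. Hence \eqref{cov} gives
$\log\E_ue^{\zeta\cdot(s-m)}\le|\zeta|^2/u^1$ for $|\zeta|\le u^1/2$. Taking
$|\zeta|=\sqrt{u^1}$, we get $\E_u|s-m|^3=O(\sigma^{3/2})$, and therefore
$\E_u|s-\omega|^3=O(\sigma^{3/2})$. It follows that
\[
\bar\psi-\omega^1=\kappa^{-1}\,\E_u\big[(s^1-\omega^1)(\sigma+\tfrac12|s-\omega|^2)\big]
=O(\sqrt\sigma).
\]
The right side of \eqref{asym} is then $o(\sigma^2)$, whereas the left side is at least
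$4(1-1/\theta)^2\sigma^2$. This contradiction proves the claim.

\medskip\noindent
\textbf{5. Part (iii).} We first note that every nonnegative solution of $\Delta W_0=W_0$
on the half-plane $u^1>0$ satisfies
\begin{equation}\label{harnack}
|\nabla W_0|\le(1+1/u^1)W_0 .
\end{equation}
Indeed, either $W_0\equiv0$ or $W_0>0$. In the second case use $H=k+1/v$, with
$v=\chi-\tau$ and $\tau>0$ fixed. At a touching point, \eqref{touch} with $\vartheta=0$
and \eqref{barrier} would give $(v^{-2}+2k/v)^2\le v^{-4}+2kv^{-3}+2v^{-2}$, which is
false for $k\ge1$. Now let $\tau\to0$ and $R\to\infty$.

Suppose that \eqref{grad} fails along a sequence of examples with $R\to\infty$ and
$\e\to0$. Multiplying the underlying measure by a constant, rescaling $F,Q$ and shifting
$F$, we arrange that $L=W=1$ and $\phi=0$ at $\lambda e_1$. Since $q(\xi)\le2|\xi|^2$,
the hypothesis \eqref{H} gives $0\le\vartheta\le4/u^1$. By Harnack's inequality and
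interior estimates for \eqref{pde}, a subsequence of the $W$ converges in $C^1_{\rm loc}$
on the half-plane. The matrix $\nabla m$ is nonnegative with trace $1-|m|^2\le\e$. So we
may assume that $m$ tends to a constant unit vector $\omega$, and that $L$ tends to
$e^{(u-\lambda e_1)\cdot\omega}$. The functions $L$ and $L\phi$ are locally bounded and
annihilated by $\Delta-1$, so we may also assume that $\phi$ converges smoothly.

In the limit $\Delta\phi+2\omega\cdot\nabla\phi=0$, and \eqref{H} becomes
\[
S\ge2\xi\cdot\nabla\phi-\omega^1(\xi\cdot\omega^\perp)^2/u^1\qquad(\xi\in\R^2).
\]
This forces $\omega\cdot\nabla\phi=0$. The equation for $\phi$ then shows that
$\nabla\phi=\alpha\omega^\perp$ for a constant $\alpha$. If $\alpha=0$, put $W_1=0$.
Otherwise the last inequality gives $\omega^1>0$ and
$W\ge W_1:=\alpha^2u^1L/\omega^1$. In both cases
\[
(\Delta-1)W_1=2\alpha^2L=(\Delta-1)W .
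\]
So $W-W_1$ satisfies \eqref{harnack}, and $W_1$ satisfies the same bound by inspection.
Hence $|\nabla W|\le1+1/\lambda<1+1/r$ at $\lambda e_1$. This contradicts the failure of
\eqref{grad} along the sequence. \qed

\end{document}
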